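\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
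\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A Sharp H\"ormander-Type Theorem for It\^o Processes\\ and Backward SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear degenerate backward stochastic partial differential equations (BSPDEs) whose coefficients are random and only measurable in time, we give a bracket condition that is necessary and sufficient for a gain of $1/r$ Sobolev derivatives, for each real $r\ge1$. The condition also yields the optimal smoothing rate and local hypoellipticity. For semimartingale coefficients it reduces to a full H\"ormander condition, in which the drift, the common noise and the It\^o differentials of the coefficients all take part.
\end{abstract}

\section{Introduction}

Take two independent $d_1$-dimensional Wiener processes $W$ and $B$ on a complete probability space $(\Omega,\bar\sF,\bP)$, and write $\{\sF_t\}$ for the augmented filtration of $W$ alone. Fix $T>0$. Given coefficients that are smooth in $x\in\bR^d$ and $\{\sF_t\}$-predictable in $(\omega,t)$, consider the It\^o process
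\begin{equation}\label{SDE}
dX_s^{t,x}=\bar b(s,X_s^{t,x})\,ds+\sigma^k(s,X_s^{t,x})\,dB^k_s+\theta^k(s,X_s^{t,x})\,dW^k_s,\qquad X_t^{t,x}=x .
\end{equation}
Repeated indices are summed. Put $L_k=\sigma^{jk}D_j$ and $M_k=\theta^{jk}D_j$ for $1\le k\le d_1$. If $S\le T$ and $G$ is an $\sF_S$-measurable random function, then $u(t,x)=E[G(X_S^{t,x})\,|\,\sF_t]$ is the first component of the solution of a BSPDE of the form
\begin{equation}\label{BSPDE}
\left\{\begin{aligned}
-du&=\Big[\tfrac12(L_k^2+M_k^2)u+M_kv^k+b^jD_ju+cu+\gamma^kv^k+f+L_kg^k\Big]dt-v^k\,dW^k_t,\\
u(S)&=G .
\end{aligned}\right.
\end{equation}
We ask exactly when, and by how much, $u$ is smoother than the data.

Qiu \cite{Qiu} proved the first H\"ormander-type theorem for \eqref{BSPDE}. He assumed that the brackets of $L_1,\dots,L_{d_1}$ of length at most $n_0+1$ span $\bR^d$ uniformly. He showed that data in $H^m$ then give a solution in $H^{m+2^{-n_0}}$, in mean square over $(\omega,t)$, and deduced that $u$ is smooth in $x$ before the terminal time when $f$ and $g$ are. That hypothesis misses several sources of smoothing.

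\begin{exam}\label{ex:intro}
Let $d_1=1$, and let all coefficients not mentioned be zero. Theorems \ref{thm:main} and \ref{thm:brackets} below give the following exact gains. The hypothesis of \cite{Qiu} fails in each case.

(i) For $d=2$, $L_1=D_1$ and $M_1=\sin x_1\,D_2$, the gain is $1/3$. It comes from the common noise.

(ii) For $d=1$ and $L_1=\sin(W_t)D_1$, the gain is $1/2$. It comes from the randomness of the coefficient.

(iii) For $d=2$, $L_1=D_1$, $M_1=D_2$ and $\gamma^1=\sin x_1$, the gain is $1/4$. There is no gain if $\gamma^1=0$.

(iv) For $d=1$ and $L_1=|t-T/2|^{\alpha}D_1$ with $\alpha>0$, the gain is $1/(1+2\alpha)$.
\end{exam}

We introduce a condition $(\cH_r)$ on the brackets of the fields $L_k$ after they have been pulled back by the stochastic flow. It makes sense without any regularity in time. Our main theorem says that $(\cH_r)$ is \emph{equivalent} to a gain of $1/r$ derivatives over $G$ and $g$ and of $2/r$ derivatives over $f$. It is also equivalent to smoothing of order $a$ at the rate $(S-t)^{-ra/2}$. Qiu's hypothesis implies $(\cH_{n_0+1})$, so $2^{-n_0}$ improves to the optimal $1/(n_0+1)$. One might expect a lower bound on the Malliavin covariance to be the right criterion. We show that it is sufficient but not necessary.

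For deterministic smooth coefficients the theory goes back to H\"ormander \cite{Hormander}. The sharp exponent is due to Rothschild and Stein \cite{RS}; see also \cite{BCN}. Fefferman and Phong \cite{FP} characterized the subelliptic gain of self-adjoint second order operators, and our theorem is a counterpart of theirs for stochastic evolution equations. Brackets with the drift and the common noise appear in the study of conditional laws by Bismut and Michel \cite{BM}, Kusuoka and Stroock \cite{KS1} and Chaleyat-Maurel and Michel \cite{CM}, and for rough equations in \cite{BCoN}. In these works the coefficients are smooth functions of the state and possibly of the driving process. Gradient bounds for the filtering equation are proved in \cite{CLL}, and SPDEs of Kolmogorov type are treated in \cite{PP}. For coefficients that are only measurable in time, Krylov \cite{Kr1,Kr2} proved hypoellipticity of parabolic equations and of forward SPDEs, using brackets of the $L_k$ alone; see also \cite{Qiu2}. We know of no earlier necessary and sufficient condition in that generality, even for deterministic equations.

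Several ingredients of the proof are borrowed. Transport by the It\^o--Wentzell formula is used in \cite{Kr2}. Our commutator estimate is Kohn's \cite{Kohn}, carried out in norms adapted to one scale at a time. The converse uses exponential maps in the manner of Nagel, Stein and Wainger \cite{NSW}. The expansion of pulled-back fields in iterated integrals follows Kusuoka and Stroock \cite{KS2}. What makes these tools apply is that $u(t)$ is known at time $t$, so it has to be almost invariant under the transported fields of most future scenarios simultaneously. Neither Malliavin integration by parts nor Norris' lemma is needed.

Section \ref{sec:main} contains the notation and the statements. Section \ref{sec:L2} prepares the $L^2$ theory. Sufficiency and necessity are proved in Sections \ref{sec:suff} and \ref{sec:nec}. Section \ref{sec:brackets} verifies the condition in terms of ordinary brackets, gives the counterexample, and returns to the It\^o process.

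\section{Preliminaries and main results}\label{sec:main}

The norm and scalar product of $L^2(\bR^d)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and $\|\cdot\|_m$ is the norm of the Sobolev space $H^m$. For $\rho>0$ put $\|\phi\|_{-1,\rho}=\|(1-\rho^2\Delta)^{-1/2}\phi\|$. The open ball with centre $x$ and radius $\ell$ is $\cB(x,\ell)$. Vector fields are identified with first order operators, and $[A_1,\dots,A_n]$ means $[A_1,[A_2,\dots,A_n]]$. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. Norms of $L_ku$, $g$, $v$ and the like include a sum over $k$.

We write $\cL^2(H^m)$ for the predictable processes in $L^2(\Omega\times[0,S];H^m)$, and $\cS^2(H^m)$ for the continuous adapted processes with $E\sup_t\|u(t)\|_m^2<\infty$. Data or solutions are called \emph{smooth} if they lie in these spaces for every $m$. The class $\cL^\infty(C_b^\infty)$ consists of the predictable fields each of whose $x$-derivatives is bounded on $\Omega\times[0,T]\times\bR^d$. Throughout the paper we assume

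\medskip\noindent
$(\cA)$\quad \emph{All components of $\sigma,\theta,b,c,\gamma$ belong to $\cL^\infty(C_b^\infty)$.}
\medskip

A solution of \eqref{BSPDE} is a pair $(u,v)\in\cS^2(H^m)\times\cL^2(H^{m-1})$, for some $m\in\bR$, that satisfies the equation in the sense of distributions. We use the following result, which needs no nondegeneracy.

\begin{prop}[{\cite[Theorem 2.2(i)]{Qiu}}]\label{prop:Qiu}
Let $m\in\bR$, $f,g\in\cL^2(H^m)$ and $G\in L^2(\Omega,\sF_S;H^m)$. Then \eqref{BSPDE} has a unique solution, it lies in $\cS^2(H^m)\times\cL^2(H^{m-1})$, and
\[
E\sup_{t\le S}\|u\|_m^2+E\int_0^S\big(\|L_ku\|_m^2+\|v^k+M_ku\|_m^2\big)dt\le CE\Big[\|G\|_m^2+\int_0^S\big(\|f\|_m^2+\|g\|_m^2\big)dt\Big],
\]
where $C$ depends only on $T$, $m$ and the bounds in $(\cA)$.
\end{prop}

We work on the canonical space, and denote by $\bP_t$ and $E_t$ a regular conditional probability and expectation given $\sF_t$. Under $\bP_t$ the past of $W$ is frozen and $\sF_t$-measurable quantities are constants. Set
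\[
L_0=(b^j-\gamma^k\theta^{jk})D_j,\qquad \bar b=b-\gamma^k\theta^k+\tfrac12(L_k\sigma^k+M_k\theta^k).
\]
With this drift, \eqref{SDE} defines a flow $X_s=X_s^{t,\cdot}$ of smooth diffeomorphisms \cite[Chapter 4]{Kunita}. The pull-back of a field $V$ is $X_s^*V(x)=DX_s(x)^{-1}V(s,X_s(x))$, and we put
\[
Y_s^k=X_s^*L_k,\qquad t\le s\le T,\quad 1\le k\le d_1 .
\]
The usual moment estimates for flows give, uniformly in $t,s,x$ and the past,
\begin{equation}\label{moments}
E_t\|X_s^*V\|_{C^n(\cB(x,1))}^p\le C,\qquad E_t\sup_{t\le s\le t+\tau}\big(|X_s(x)-x|^2+|DX_s(x)-I|^2\big)\le C\tau
\end{equation}
for all $n,p$ and $V\in\cL^\infty(C_b^\infty)$.

Let $r\in[1,\infty)$ and $N=\lfloor r\rfloor$. Take $N$ copies of the process $Y$ that are independent under $\bP_t$. Give $\Theta=\{1,\dots,N\}\times\{1,\dots,d_1\}\times[t,t+\tau]$ the product of counting and Lebesgue measures. For $\vartheta=(i,k,s)\in\Theta$ let $Y_\vartheta$ be the field $Y_s^k$ of the $i$-th copy. Define
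\[
\Gamma_{t,\tau}(x,\xi)=\sum_{n=1}^N\int_{\Theta^n}\big|\xi\cdot[Y_{\vartheta_1},\dots,Y_{\vartheta_n}](x)\big|^2\,d\vartheta_1\cdots d\vartheta_n .
\]
Our condition on an open set $\cO\subset\bR^d$ is the following.

\medskip\noindent
$(\cH_r)$\quad \emph{There is $\nu>0$ such that, whenever $0\le t<t+\tau\le T$, $\tau\le\nu$, $x\in\cO$ and $|\xi|=1$,}
\begin{equation}\label{Hr}
\bP_t\big(\Gamma_{t,\tau}(x,\xi)\ge\nu\tau^r\big)\ge\nu\quad\text{a.s.}
\end{equation}

The left side is upper semicontinuous in $(x,\xi)$, so the null set can be chosen independently of $(x,\xi)$. The part of $\Gamma$ with $n=1$ and a single copy is the reduced Malliavin covariance with respect to $B$,
\[
\cC_{t,\tau}(x,\xi)=\sum_k\int_t^{t+\tau}|\xi\cdot Y_s^k(x)|^2\,ds .
\]
It is therefore enough to check \eqref{Hr} with $\cC$ in place of $\Gamma$.

\begin{thm}\label{thm:main}
For each $r\in[1,\infty)$ the following are equivalent. The constants are understood to be independent of the data and of $0\le t<S\le T$.

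\smallskip\noindent
{\rm(a)} Condition $(\cH_r)$ holds on $\bR^d$.

\smallskip\noindent
{\rm(b)} For every $m\in\bR$ and all $f\in\cL^2(H^{m-1/r})$, $g\in\cL^2(H^m)$ and $G\in L^2(\Omega,\sF_S;H^m)$, the solution of \eqref{BSPDE} has $u\in\cS^2(H^m)$ and
\begin{multline*}
E\sup_{t\le S}\|u\|_m^2+E\int_0^S\big(\|u\|_{m+1/r}^2+\|L_ku\|_m^2+\|v^k+M_ku\|_m^2\big)dt\\
\le CE\Big[\|G\|_m^2+\int_0^S\big(\|f\|_{m-1/r}^2+\|g\|_m^2\big)dt\Big].
\end{multline*}
{\rm(c)} When $f=g=0$, one has $E\int_0^S\|u\|_{1/r}^2\,dt\le CE\|G\|^2$.

\smallskip\noindent
{\rm(d)} When $f=g=0$, one has $E\|u(t)\|_{m+a}^2\le C(S-t)^{-ra}E\|G\|_m^2$ for every $m\in\bR$ and $a\ge0$.

\smallskip\noindent
{\rm(e)} The estimate in {\rm(d)} holds for $m=0$ and some $a>0$.
\end{thm}

\begin{thm}\label{thm:local}
Let $(\cH_r)$ hold on $\cO$, and let $(u,v)$ be a solution given by Proposition \ref{prop:Qiu}, for data of any order. Suppose that, for some $m$, $\chi f\in\cL^2(H^{m-1/r})$ and $\chi g\in\cL^2(H^m)$ for all $\chi\in C_c^\infty(\cO)$. Then for all such $\chi$, on every interval $[0,S']$ with $S'<S$,
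\[
\chi u\in\cS^2(H^m)\cap\cL^2(H^{m+1/r}),\qquad \chi(v^k+M_ku)\in\cL^2(H^m).
\]
If the hypothesis holds for all $m$, then almost surely $u$ has continuous $x$-derivatives of all orders on $[0,S)\times\cO$.
\end{thm}

To express $(\cH_r)$ through the coefficients, call a vector field $V\in\cL^\infty(C_b^\infty)$ an \emph{It\^o field} if $dV=V_{(0)}dt+V_{(k)}dW^k$ with $V_{(0)},V_{(k)}\in\cL^\infty(C_b^\infty)$. For such $V$ and $1\le k\le d_1$ put
\begin{gather*}
\nabla_kV=[L_k,V],\qquad \nabla_{d_1+k}V=[M_k,V]+V_{(k)},\\
\nabla_0V=V_{(0)}+[L_0,V]+\tfrac12[L_k,L_k,V]+\tfrac12[M_k,M_k,V]+[M_k,V_{(k)}] .
\end{gather*}
For a possibly empty word $\alpha=(i_1,\dots,i_l)$ in the letters $0,\dots,2d_1$, let $\|\alpha\|$ be its length with the letter $0$ counted twice. The field $V_{k,\alpha}=\nabla_{i_l}\cdots\nabla_{i_1}L_k$ is given the weight $1+\|\alpha\|$. Let $\bW_n$ be the family of these fields of weight at most $n$.

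\begin{thm}\label{thm:brackets}
{\rm(i)} Let $N$ be a positive integer. Suppose that, for almost all $(\omega,t)$ and all $x,\xi$,
\[
\sum_{n\le N}\ \sum_{1\le k_1,\dots,k_n\le d_1}|\xi\cdot[L_{k_1},\dots,L_{k_n}](t,x)|^2\ge\kappa|\xi|^2 .
\]
Then $(\cH_N)$ holds on $\bR^d$. If the inequality holds only for $x\in\cO$, then $(\cH_N)$ holds on each $\cO'\Subset\cO$.

{\rm(ii)} Let $N=\lfloor r\rfloor$, and suppose that all members of $\bW_N$ are, recursively, It\^o fields. If
\begin{equation}\label{full}
\sum_{V\in\bW_N}|\xi\cdot V(t,x)|^2\ge\kappa|\xi|^2\quad\text{a.s.},\qquad x\in\cO,\ \xi\in\bR^d,
\end{equation}
for all $t\in[0,T]$, then $(\cH_N)$, and hence $(\cH_r)$, holds on $\cO$. Conversely, if $(\cH_r)$ holds on $\cO$ and $T'<T$, then \eqref{full} holds for all $t\le T'$, with some $\kappa>0$.
\end{thm}

\begin{rmk}
The hypothesis of \cite{Qiu} gives the inequality in (i) with $N=n_0+1$. The resulting gain $1/(n_0+1)$ is what \cite{RS} would lead one to expect. By (ii) and Theorem \ref{thm:main} it cannot be improved for $L_1=D_1$, $L_2=\sin^{n_0}(x_1)D_2$.

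The regularity required in (ii) holds, for example, when the coefficients are $C_b^\infty$ functions of $(t,W_t,x)$. For deterministic time-independent coefficients, \eqref{full} is the uniform parabolic H\"ormander condition. It uses the brackets of $L_0,L_k,M_k$ that contain some $L_k$ with $k\ge1$, where $L_0$ has weight two and the other fields weight one. In that case the gain is $1/r$ or more if and only if these brackets of weight at most $r$ span uniformly.
\end{rmk}

\begin{rmk}
Example \ref{ex:cov} shows that Theorem \ref{thm:main} is false with $\cC$ in place of $\Gamma$. We do not know whether a single copy of $Y$ would suffice in the definition of $\Gamma$. Nor do we characterize smoothing without a power rate.
\end{rmk}

\section{An $L^2$ theory for the reduced equation}\label{sec:L2}

For a vector field $A$ put $\hat A=A+\frac12\dv A$. This operator is skew-symmetric in $L^2$, and $[\hat A,\hat A']=\widehat{[A,A']}$. With $\cG=\frac12\hat L_k^2+\frac12\hat M_k^2+\hat L_0$, the \emph{reduced equation} is
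\begin{equation}\label{red}
-du=\big(\cG u+\hat M_kv^k+f+\hat L_kg^k\big)dt-v^k\,dW^k_t,\qquad u(S)=G .
\end{equation}
We always write $\zeta^k=v^k+\hat M_ku$. Equation \eqref{red} is of the form \eqref{BSPDE}, so Proposition \ref{prop:Qiu} applies to it. Conversely, expanding the hats and using $\gamma^kv^k=\gamma^k\zeta^k-\gamma^k\hat M_ku$ shows that a solution of \eqref{BSPDE} solves \eqref{red} with the sources
\begin{equation}\label{sources}
f'=f-\tfrac12(\dv L_k)g^k+c'u+(\gamma^k-\tfrac12\dv M_k)\zeta^k,\qquad g'^k=g^k-\tfrac12(\dv L_k)u,
\end{equation}
for some $c'\in\cL^\infty(C_b^\infty)$.

For a smooth solution of \eqref{red}, It\^o's formula and skew-symmetry give
\begin{equation}\label{identity}
d\|u\|^2=\big(\|\hat L_ku\|^2+\|\zeta\|^2-2\la u,f\ra+2\la\hat L_ku,g^k\ra\big)dt+2\la u,\zeta^k\ra\,dW^k .
\end{equation}
By the Burkholder--Davis--Gundy inequality and density, for data in $L^2$ we get
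\begin{equation}\label{energy}
E\sup_{[t,S]}\|u\|^2+E\int_t^S\big(\|\hat L_ku\|^2+\|\zeta\|^2\big)ds\le CE\Big[\|G\|^2+\int_t^S\big(\|g\|^2+|\la u,f\ra|\big)ds\Big].
\end{equation}
By Young's inequality, \eqref{energy} also holds with $(S-t)\|f\|^2$ in place of $|\la u,f\ra|$.

Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley multipliers. For $j\ge1$, $\Delta_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$.

\begin{lem}\label{lem:comm}
{\rm(i)} Let $\Pi$ be $\Delta_j$ or multiplication by a function in $C_c^\infty$. If $(u,v)$ solves \eqref{red}, then $(\Pi u,\Pi v)$ solves \eqref{red} with $\zeta,g,f$ replaced by
\begin{gather*}
\tilde\zeta^k=\Pi\zeta^k-[\Pi,\hat M_k]u,\qquad \tilde g^k=\Pi g^k+[\Pi,\hat L_k]u,\\
\tilde f=\Pi f+[\Pi,\hat L_k]g^k+[\Pi,\hat L_0]u+[\Pi,\hat M_k]\zeta^k+\tfrac12[[\Pi,\hat L_k],\hat L_k]u-\tfrac12[[\Pi,\hat M_k],\hat M_k]u .
\end{gather*}
{\rm(ii)} If $Q$ is a first order operator with coefficients in $C_b^\infty$, $\chi\in C_b^\infty$ and $m\in\bR$, then
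\[
\sum_j2^{2jm}\Big(\|[\Delta_j,Q]\phi\|^2+\|[[\Delta_j,Q],Q]\phi\|^2+2^{2j}\|[\Delta_j,\chi]\phi\|^2\Big)\le C\|\phi\|_m^2 .
\]
\end{lem}

\begin{proof}
(i) The drift in \eqref{red} equals $\frac12\hat L_k^2u-\frac12\hat M_k^2u+\hat M_k\zeta^k+\hat L_0u+f+\hat L_kg^k$. Apply $\Pi$ and use $[\Pi,Q^2]=2Q[\Pi,Q]+[[\Pi,Q],Q]$.

(ii) The operators $\sum_j\pm2^{jm}\Delta_j$ are pseudo-differential of order $m$, with symbol bounds independent of the signs. Their single and double commutators with $Q$ are therefore uniformly bounded from $H^m$ to $L^2$. The same holds for the commutator of $\sum_j\pm2^{j(m+1)}\Delta_j$ with $\chi$. Average over independent random signs.
\end{proof}

Fix $t$, and define the random unitary operators
\[
U_s\phi=(\det DX_s)^{1/2}\,\phi\circ X_s .
\]
They satisfy $U_s\hat L_k(s)=\hat Y_s^kU_s$.

\begin{lem}\label{lem:transport}
If $(u,v)$ is a smooth solution of \eqref{red} with $f=g=0$, then $w_s=U_su(s)$ is an $L^2$-valued martingale, and
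\begin{equation}\label{mart}
dw_s=\hat Y_s^kw_s\,dB_s^k+U_s\zeta^k(s)\,dW^k_s .
\end{equation}
In particular $u(t)=E_t[U_SG]$, and this formula extends to all $G\in L^2(\Omega,\sF_S;L^2)$. For $\phi\in C_c^\infty$, the process $\psi_s=U_s^{-1}\phi$ satisfies
\begin{equation}\label{forward}
d\psi_s=\big(\tfrac12\hat L_k^2+\tfrac12\hat M_k^2-\hat L_0\big)\psi_s\,ds-\hat L_k\psi_s\,dB^k_s-\hat M_k\psi_s\,dW^k_s .
\end{equation}
\end{lem}

\begin{proof}
By Liouville's formula, the pair $(X_s,\frac12\log\det DX_s)$ solves the same kind of equation as $X_s$ on $\bR^d\times\bR$, with each field $A$ replaced by $A+\frac12(\dv A)\partial_y$. The new field maps $e^y\phi(x)$ to $e^y\hat A\phi(x)$. So, for a smooth random field with $d\phi_s=F\,ds+H^kdW^k$, the It\^o--Wentzell formula \cite[Section 3.3]{Kunita} gives
\[
d(U_s\phi_s)=U_s\big\{(F+\cG\phi_s+\hat M_kH^k)\,ds+\hat L_k\phi_s\,dB^k+(H^k+\hat M_k\phi_s)\,dW^k\big\}.
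\]
Taking $\phi_s=u(s)$ gives \eqref{mart}, and the integrands are square integrable because $U_s$ is unitary. Taking $\phi_s$ equal to a fixed test function and pairing with $\phi$ gives \eqref{forward}.
\end{proof}

\section{H\"ormander-type theorem: sufficiency}\label{sec:suff}

We start with a deterministic estimate at a single scale. Fix integers $q$ and $N$. Let $A_1,\dots,A_q$ be vector fields with coefficients in $C_c^\infty$, and suppose that
\begin{equation}\label{scale}
\|A_i\|_{C^{2N}}\le h,\qquad h^{N+1}\le\rho\le h\le1 .
\end{equation}
For $I=(i_1,\dots,i_n)$ write $A_I=[A_{i_1},\dots,A_{i_n}]$ and $|I|=n$. Let $Z_1,\dots,Z_p$ list the $A_I$ with $|I|\le N$ together with $\rho D_1,\dots,\rho D_d$. Then
\begin{equation}\label{closed}
\|Z_a\|_{C^1}\le Ch,\qquad [Z_a,Z_b]=c_{ab}^eZ_e\quad\text{with}\quad\|c_{ab}^e\|_{C^1}\le C,
\end{equation}
where $C$ depends only on $d,q,N$. Indeed, by the Jacobi identity $[A_I,A_{I'}]$ is a signed sum of brackets of length $|I|+|I'|$. If that length exceeds $N$, its $C^1$ norm is at most $Ch^{N+1}\le C\rho$, so it is a combination of the $\rho D_j$. Also $[\rho D_j,A_I]=(D_jA_I^i)\rho D_i$.

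\begin{lem}\label{lem:Kohn}
There are $\Lambda_0$ and $C$, depending only on $d,q,N$, with the following property. Assume \eqref{scale}, let $\phi\in C_c^\infty$, and suppose that
\[
\sum_{|I|\le N}|\xi\cdot A_I(x)|^2\ge\Lambda_0^2\rho^2|\xi|^2\qquad(x\in\operatorname{supp}\phi,\ \xi\in\bR^d).
\]
Then for all $w_1,\dots,w_q\in C_c^\infty$,
\[
\|\phi\|\le C\sum_{i=1}^q\big(\|w_i-\phi\|+\|\hat A_iw_i\|\big)+C\|\phi\|_{-1,\rho}.
\]
\end{lem}

\begin{proof}
Normalize $\|\phi\|=1$ and call the sum on the right $\eps$. We may assume $\eps\le1$. The operator $P=1-\sum_a\hat Z_a^2$ is positive and uniformly elliptic, so it is a bijection of $\bigcap_mH^m$. Define the mutually dual norms
\[
|\psi|_+^2=\la P\psi,\psi\ra=\|\psi\|^2+\sum_a\|\hat Z_a\psi\|^2,\qquad|\psi|_-^2=\la P^{-1}\psi,\psi\ra .
\]
Then $|P\psi|_-=|\psi|_+$ and $|\psi|_-\le\|\psi\|_{-1,\rho}\le\|\psi\|$. By \eqref{closed}, $\|[\hat Z_a,\hat Z_b]\psi\|\le C|\psi|_+$. Duality and skew-symmetry give
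\[
|\hat Z_a\psi|_-\le\|\psi\|,\qquad|[\hat Z_a,\hat Z_b]\psi|_-\le C\|\psi\| .
\]
Since $[P,\hat Z_b]=-\sum_a(\hat Z_a[\hat Z_a,\hat Z_b]+[\hat Z_a,\hat Z_b]\hat Z_a)$, we have $|[P,\hat Z_b]\psi|_-\le C|\psi|_+$. Therefore
\begin{equation}\label{resolvent}
|\hat Z_bP^{-1}\psi|_+=|P\hat Z_bP^{-1}\psi|_-\le|\hat Z_b\psi|_-+C|\psi|_- .
\end{equation}

We claim that $|\hat A_I\phi|_-\le C\eps^{2^{1-|I|}}$ for $|I|\le N$. For $|I|=1$ we have $|\hat A_i\phi|_-\le\|\hat A_iw_i\|+\|\phi-w_i\|\le\eps$. For the induction step let $Z=[A_i,A_I]$ with $|I|<N$, and put $F=P^{-1}\hat Zw_i$. Then $|F|_+=|\hat Zw_i|_-\le\|w_i\|\le2$. By \eqref{resolvent}, with no sum over $i$,
\[
|\hat A_iF|_+\le|\hat Z\hat A_iw_i|_-+|[\hat A_i,\hat Z]w_i|_-+C\le C .
\]
Hence
\[
|\hat Zw_i|_-^2=\la\hat Zw_i,F\ra=-\la\hat A_Iw_i,\hat A_iF\ra+\la\hat A_iw_i,\hat A_IF\ra\le C\big(|\hat A_I\phi|_-+\eps\big).
\]
As $|\hat Z\phi|_-\le|\hat Zw_i|_-+\eps$, the claim follows.

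On the support of $\phi$, every test function $\psi$ satisfies $\rho|D\psi|\le C\Lambda_0^{-1}(|\psi|+\sum_I|\hat A_I\psi|)$. By duality $|\rho D_j\phi|_-\le C/\Lambda_0$. Finally, by \eqref{resolvent} again,
\[
1=|\phi|_-^2+\sum_a\la\hat Z_a\phi,\hat Z_aP^{-1}\phi\ra\le C\Big(|\phi|_-^2+\sum_a|\hat Z_a\phi|_-^2\Big)\le C\big(\|\phi\|_{-1,\rho}^2+\eps^{2^{2-N}}+\Lambda_0^{-2}\big).
\]
If $\Lambda_0$ is large, this bounds $\eps+\|\phi\|_{-1,\rho}$ from below.
\end{proof}

From now on $N=\lfloor r\rfloor$ and $K=3N+2$. We denote by $J_xA$ the Taylor polynomial of degree $K-1$ of a field $A$ at $x$. These polynomial fields form a Euclidean space, whose dimension we call $q$. The value at $x$ of a bracket of length at most $N$ is a multilinear function of the $J_x$ of its entries.

The next proposition is the main step. It says that high frequencies lose a fixed fraction of their energy in time $\tau$.

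\begin{prop}\label{prop:decay}
Let $(\cH_r)$ hold on $\cO$, and let either $\cO'=\cO=\bR^d$ or $\cO'\Subset\cO$. There are $\tau_0>0$, $\lambda<1$ and $C$ such that, for $\tau\le\tau_0$ and $\rho=\tau^{r/2}$, every smooth solution of \eqref{red} on $[t,t+\tau]$ with $f=g=0$ satisfies
\[
\|u(t)\|^2\le\lambda E_t\|u(t+\tau)\|^2+C\|u(t)\|_{-1,\rho}^2+C\|1_{\bR^d\setminus\cO'}u(t)\|^2\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
We work under $\bP_t$, so that $\phi=u(t)$ is deterministic. Put $h=\tau^{1/2}$, $\ell=h^{1/2}$ and $w_s=U_su(s)$. By \eqref{mart},
\[
\mathcal E:=E_t\|u(t+\tau)\|^2-\|\phi\|^2=E_t\|w_{t+\tau}-\phi\|^2\ge E_t\int_t^{t+\tau}\|\hat Y_s^kw_s\|^2ds .
\]
It suffices to bound $\|\phi\|^2$ by $C\mathcal E$ plus the last two terms in the statement.

\emph{Step 1: localization.} Choose balls $\cB_\alpha=\cB(x_\alpha,\ell)$ with bounded overlap, and $\chi_\alpha\in C_c^\infty(\cB_\alpha)$ with $\sum\chi_\alpha^2=1$ and $|D\chi_\alpha|\le C/\ell$. Put
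\[
e_\alpha^2=\sup_{t\le s\le t+\tau}\|w_s-\phi\|_{L^2(\cB_\alpha)}^2+\int_t^{t+\tau}\|\hat Y_s^kw_s\|_{L^2(\cB_\alpha)}^2ds .
\]
Doob's inequality on each ball gives $\sum_\alpha E_te_\alpha^2\le C\mathcal E$. Fix a ball that meets $\cO'$; it lies in $\cO$ if $\tau_0$ is small. Let $\eps$ be any positive number with $\eps^2\ge E_te_\alpha^2$, and let $\cB'=\cB(x_\alpha,1)$.

\emph{Step 2: a deterministic family of good fields.} By \eqref{moments} and Chebyshev's inequality, there is a constant $\Lambda$ such that the event
\[
\Omega_0=\Big\{e_\alpha\le\Lambda\eps,\quad\sum_k\int_t^{t+\tau}\|Y_s^k\|_{C^K(\cB')}^2ds\le\Lambda^2h^2\Big\}
\]
has $\bP_t(\Omega_0)^N>1-\nu$. Let $\cV$ be the set of smooth fields $A$ with $\|A\|_{C^K(\cB')}\le\Lambda h$ for which some smooth function $w$ satisfies
\begin{equation}\label{good}
\|w-\phi\|_{L^2(\cB_\alpha)}\le\Lambda\eps,\qquad\|\hat Aw\|_{L^2(\cB_\alpha)}\le\Lambda\eps .
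\end{equation}
This set is not random. For each $k$ and $s$ put
\[
\mu(k,s)^2=(\Lambda h)^{-2}\|Y_s^k\|_{C^K(\cB')}^2+(\Lambda\eps)^{-2}\|\hat Y_s^kw_s\|_{L^2(\cB_\alpha)}^2 .
\]
On $\Omega_0$ we have $\sum_k\int\mu^2ds\le2$, and on $\cB'$ the field $Y_s^k$ is $\mu(k,s)$ times an element of $\cV$.

Let $x\in\cB_\alpha$ and $|\xi|=1$. By \eqref{Hr}, with positive probability all $N$ copies lie in $\Omega_0$ and $\Gamma_{t,\tau}(x,\xi)\ge\nu\rho^2$. By multilinearity, there are then $n\le N$ and $V_1,\dots,V_n\in\cV$ with
\begin{equation}\label{big}
|\xi\cdot[V_1,\dots,V_n](x)|\ge\kappa\rho .
\end{equation}

\emph{Step 3: reduction to $q$ fields.} The set $J_{x_\alpha}\cV$ is bounded. In its linear span, choose a basis from this set whose volume is at least half the largest possible. Adding zero fields if necessary, we obtain $A_1,\dots,A_q\in\cV$. By Cramer's rule every $V\in\cV$ has the form $\sum a_iA_i+R$ with $|a_i|\le2$ and $J_{x_\alpha}R=0$. Taylor's formula gives
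\[
\|R\|_{C^N(\cB_\alpha)}\le Ch\ell^{K-N}=Ch^{N+2}.
\]
Since $\rho=h^r$ and $r<N+1$, these remainders are negligible in \eqref{big} when $\tau_0$ is small. Thus
\[
\sum_{|I|\le N}|\xi\cdot A_I(x)|^2\ge\kappa\rho^2|\xi|^2\qquad(x\in\cB_\alpha,\ \xi\in\bR^d).
\]

\emph{Step 4: conclusion.} Multiply the $A_i$ by a fixed cutoff supported in $\cB'$ and equal to one on $\cB(x_\alpha,1/2)$. For small $\tau_0$, Lemma \ref{lem:Kohn} applies with $h$ replaced by $Ch$ and $\rho$ by a small fixed multiple of $\rho$. We apply it to $\chi_\alpha\phi$ and the functions $\chi_\alpha w$ from \eqref{good}. As $|A_i\chi_\alpha|\le Ch/\ell=C\ell$, letting $\eps^2$ decrease to $E_te_\alpha^2$ gives
\[
\|\chi_\alpha\phi\|^2\le CE_te_\alpha^2+C\ell^2\|\phi\|_{L^2(\cB_\alpha)}^2+C\|\chi_\alpha\phi\|_{-1,\rho}^2 .
\]
Write $\phi=\phi_0+\rho\dv\phi_1$ with $\|\phi_0\|^2+\|\phi_1\|^2=\|\phi\|_{-1,\rho}^2$. Then
\[
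\chi_\alpha\phi=(\chi_\alpha\phi_0-\rho D\chi_\alpha\cdot\phi_1)+\rho\dv(\chi_\alpha\phi_1),
\]
and $\rho\le\ell$, so $\sum_\alpha\|\chi_\alpha\phi\|_{-1,\rho}^2\le C\|\phi\|_{-1,\rho}^2$. The balls that miss $\cO'$ contribute at most $\|1_{\bR^d\setminus\cO'}\phi\|^2$ to $\sum_\alpha\|\chi_\alpha\phi\|^2$. Sum over $\alpha$ and absorb the term $C\ell^2\|\phi\|^2$.
\end{proof}

\begin{prop}\label{prop:apriori}
Let $(\cH_r)$ hold on $\cO$, and let $(u,v)$ solve \eqref{red}. Suppose that $\cO=\bR^d$, or that $u$ is supported in a fixed compact subset of $\cO$. For every $m\in\bR$,
\begin{multline}\label{apriori}
E\sup_{t\le S}\|u\|_m^2+E\int_0^S\big(\|u\|_{m+1/r}^2+\|\hat L_ku\|_m^2+\|\zeta\|_m^2\big)dt\\
\le CE\Big[\|G\|_m^2+\int_0^S\big(\|f\|_{m-1/r}^2+\|g\|_m^2+\|u\|_m^2+\|\zeta\|_{m-1/r}^2\big)dt\Big],
\end{multline}
and $u\in\cS^2(H^m)$ if the right side is finite. The estimate holds also for solutions of \eqref{BSPDE}.
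\end{prop}

\begin{proof}
In the compactly supported case choose $\cO'\Subset\cO$ and $\chi\in C_c^\infty(\cO')$ with $u=\chi u$. Otherwise take $\cO'=\bR^d$ and $\chi=1$. By Lemma \ref{lem:comm}(i), $u_j=\Delta_ju$ is a smooth solution of \eqref{red}; denote the associated quantities by $G_j,f_j,g_j,\zeta_j$. Put $\tau=\Lambda2^{-2j/r}$, with $\Lambda$ to be chosen, and
\[
y(t)=E\|u_j(t)\|^2,\qquad R(t)=E\big(\|g_j(t)\|^2+\tau\|f_j(t)\|^2\big),\qquad z(t)=E\|[\Delta_j,\chi]u(t)\|^2 .
\]
Note that $u_j=[\Delta_j,\chi]u$ outside $\cO'$.

Suppose that $j\ge1$, $\tau\le\tau_0$ and $t+\tau\le S$. On $[t,t+\tau]$ write $u_j=u'+u''$, where $u'$ has no sources and $u''$ has terminal value zero. By \eqref{energy}, $E\|u''(t)\|^2\le C\int_t^{t+\tau}R\,ds$. Apply Proposition \ref{prop:decay} to $u'$, and replace $u'$ by $u_j-u''$ in its last two terms. Since $\|u_j\|_{-1,\rho}^2\le4\Lambda^{-r}\|u_j\|^2$, we can fix $\Lambda$ so large that, for some $\lambda'<1$,
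\[
y(t)\le\lambda'y(t+\tau)+C\int_t^{t+\tau}R\,ds+Cz(t).
\]
For $t>S-\tau$, \eqref{energy} gives $y(t)\le CE\|G_j\|^2+C\int_t^SR\,ds$. Integrating both inequalities in $t$, we find
\[
\tau^{-1}\int_0^Sy\,dt\le CE\|G_j\|^2+C\int_0^S(R+\tau^{-1}z)\,dt .
\]
Now use \eqref{energy} on $[0,S]$ with $|\la u_j,f_j\ra|\le\tau^{-1}\|u_j\|^2+\tau\|f_j\|^2$. The result is
\begin{multline*}
E\sup_{t\le S}\|u_j\|^2+E\int_0^S\big(2^{2j/r}\|u_j\|^2+\|\hat L_ku_j\|^2+\|\zeta_j\|^2\big)dt\\
\le CE\Big[\|G_j\|^2+\int_0^S\big(\|g_j\|^2+2^{-2j/r}\|f_j\|^2+2^{2j/r}\|[\Delta_j,\chi]u\|^2\big)dt\Big].
\end{multline*}
For the finitely many remaining $j$ this follows directly from \eqref{energy}. Multiply by $2^{2jm}$ and sum over $j$. Lemma \ref{lem:comm}(ii) and $1/r\le1$ give \eqref{apriori}. They also show that $\sum_ju_j$ converges in $\cS^2(H^m)$. The last assertion follows from \eqref{sources}.
\end{proof}

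\begin{proof}[Proof of Theorem \ref{thm:main}, except for {\rm(e)}$\Rightarrow${\rm(a)}]
Assume (a). Proposition \ref{prop:Qiu} at order $m-1/r$ bounds $u$ and $\zeta$ in $\cL^2(H^{m-1/r})$. Proposition \ref{prop:apriori} at order $m-1/r$ then bounds $u$ in $\cL^2(H^m)$. A second application, at order $m$, gives (b). Clearly (b) implies (c).

Let $f=g=0$. Proposition \ref{prop:Qiu} gives $E\|u(t)\|_n^2\le CE\|u(s)\|_n^2$ for $t\le s$, and so
\[
E\|u(t)\|_{m+1/r}^2\le\frac C{S-t}\,E\int_t^S\|u(s)\|_{m+1/r}^2\,ds .
\]
Thus (c) implies (e) with $a=1/r$, and (b) implies (d) with $a=1/r$. Dividing $[t,S]$ into $n$ equal parts gives (d) for $a=n/r$, and interpolation gives it for all $a\ge0$. Clearly (d) implies (e).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
In this proof, ``locally'' means after multiplication by any $\eta(t)\chi(x)$ with $\eta\in C_c^\infty([0,S))$ and $\chi\in C_c^\infty(\cO)$. Let $n\le m$, and suppose that locally $u\in\cL^2(H^n)$ and $\zeta\in\cL^2(H^{n-1/r})$.

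Write the equation in the form \eqref{red} using \eqref{sources}, and apply Lemma \ref{lem:comm}(i) with $\Pi=\chi$. All commutators there are multiplications by functions supported in $\operatorname{supp}\chi$. The factor $\eta$ adds the source $-\eta'\chi u$. So $\eta\chi u$ solves \eqref{red} with $G=0$, $f\in\cL^2(H^{n-1/r})$ and $g\in\cL^2(H^n)$. By Proposition \ref{prop:apriori}, locally $u\in\cS^2(H^n)\cap\cL^2(H^{n+1/r})$ and $\zeta\in\cL^2(H^n)$.

Start from $n=m-j/r$ with $j$ large and iterate. The last assertion follows from Sobolev embedding.
\end{proof}

\section{H\"ormander-type theorem: necessity}\label{sec:nec}

We first prove a converse of Lemma \ref{lem:Kohn}. If all brackets are small in one direction at one point, there is a function that is almost invariant under the fields and thin in that direction.

\begin{lem}\label{lem:quasi}
There are $h_0>0$ and $C$, depending only on $d,q,N$, with the following property. Assume \eqref{scale} with $h\le h_0$. Suppose that $|\xi_0|=1$ and $|\xi_0\cdot A_I(x_0)|\le\rho$ for all $|I|\le N$. Then there is $\phi\in C_c^\infty(\cB(x_0,Ch))$ with
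\[
\|\phi\|=1,\qquad\sum_i\|\hat A_i\phi\|+\rho\|D\phi\|\le C,
\]
such that $\phi$ and $\phi(\cdot+\rho\xi_0)$ have disjoint supports.
\end{lem}

\begin{proof}
Define a Riemannian metric by $|y|_x=\min\{|a|:a\in\bR^p,\ a^eZ_e(x)=y\}$. Then $|y|_x\le|y|/\rho$. The minimizer $a$ is linear in $y$. Let $Z^{x,y}=a^eZ_e$ be the corresponding field with constant coefficients $a^e$, let $F_s$ be its flow, and put $\Phi_x(y)=F_1(x)$. For $|y|_x\le1$ and $0\le s\le1$, \eqref{closed} gives $|F_s(x)-x|\le Ch$ and $DF_s=I+O(h)$.

\emph{Step 1: $\Phi_x$ has bounded distortion.} The vectors $z_e(s)=(F_s^*Z_e)(x)$ solve the linear system $\dot z_e=a^bc_{be}^{e'}(F_s(x))z_{e'}$. Hence $z_e(s)=m_e^{e'}(s)Z_{e'}(x)$ with a matrix $m(s)=I+O(|y|_x)$. It follows that $DF_1(x)$, as a map from $|\cdot|_x$ to $|\cdot|_{\Phi_x(y)}$, changes norms by a factor $1+O(|y|_x)$. By Duhamel's formula,
\[
D\Phi_x(y)y'=DF_1(x)\int_0^1(F_s^*Z^{x,y'})(x)\,ds,
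\]
and the integral differs from $y'$ by $O(|y|_x|y'|_x)$ in the norm $|\cdot|_x$. So if $h_0$ is small, there is $\delta_0>0$ such that, for $|y|_x\le\delta_0$,
\begin{equation}\label{distortion}
\tfrac12|y'|_x\le|D\Phi_x(y)y'|_{\Phi_x(y)}\le2|y'|_x,\qquad\tfrac12\le\det D\Phi_x(y)\le2 .
\end{equation}
Consequently every path from $x$ of Riemannian length $l<\delta_0/2$ lifts through $\Phi_x$. Its endpoint is $\Phi_x(y)$ for some $y$ with $|y|_x\le2l$.

\emph{Step 2: a small ball is disjoint from its translate.} Let $z=\rho\xi_0$. If $z=a^eZ_e(x_0)$, then $\rho=a^e\,\xi_0\cdot Z_e(x_0)\le C\rho|a|$. Thus $|z|_{x_0}\ge\kappa_0$ for a fixed $\kappa_0>0$.

Let $Q=\{y:|y|_{x_0}\le\delta\}$ with $\delta$ small, and let $x=\Phi_{x_0}(y)$ with $y\in Q$. Since $|DF_1(x_0)^{-1}z-z|\le Ch\rho$, Step 1 gives
\[
|z|_x\ge\tfrac12|DF_1(x_0)^{-1}z|_{x_0}\ge\tfrac12(\kappa_0-Ch).
\]
Suppose that $x+z$ also lies in $\Phi_{x_0}(Q)$. Then $x$ and $x+z$ are joined by a path of length at most $4\delta$, so $x+z=\Phi_x(y')$ with $|y'|_x\le8\delta$. The flow $F'_s$ of $Z^{x,y'}$ moves $x$ with velocity $DF'_s(x)y'=y'+O(h|y'|)$. Hence $|z-y'|\le Ch|y'|$. This gives $|y'|\le2\rho$, and then $|z|_x\le8\delta+Ch$. For small $\delta$ and $h_0$ the two bounds on $|z|_x$ are incompatible. We fix such a $\delta$, and conclude that the compact set $\Phi_{x_0}(Q)$ is disjoint from its translate by $z$.

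\emph{Step 3: the function.} Define $\phi\ge0$ by
\[
\phi(x)^2=\sum_{y\in Q,\ \Phi_{x_0}(y)=x}(\delta-|y|_{x_0})^2 .
\]
Since $\Phi_{x_0}$ is a local diffeomorphism near $Q$, the function $\phi$ is locally the Euclidean norm of finitely many Lipschitz functions. By \eqref{distortion} and $|Z_e(x)|_x\le1$, for almost every $x$ the quantity $|Z_e\phi(x)|^2$ is at most four times the number of preimages of $x$ in $Q$. The area formula gives $\|Z_e\phi\|^2\le8|Q|$ and $\|\phi\|^2\ge\kappa\delta^2|Q|$. It remains to mollify and normalize.
\end{proof}

\begin{proof}[Proof of {\rm(e)}$\Rightarrow${\rm(a)} in Theorem \ref{thm:main}]
By interpolation we may assume $a\le1$. Fix $t$ and $\tau\le1$, and put $S=t+\tau$. For a deterministic $\phi\in L^2$ let
\[
\bar\psi=E[U_S^{-1}\phi\,|\,\sF_S],\qquad\cD(\phi)=\|\phi\|^2-E_t\|\bar\psi\|^2 .
\]

\emph{Step 1: smoothing gives a lower bound for $\cD$.} Let $u$ and $\bar u$ solve \eqref{BSPDE} and \eqref{red}, respectively, with $f=g=0$ and the same $G$. By \eqref{sources}, \eqref{energy} and Proposition \ref{prop:Qiu}, $E\|u(t)-\bar u(t)\|^2\le C\tau E\|G\|^2$. So (e) implies, for $z\in\bR^d$,
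\[
E\|\bar u(t,\cdot+z)-\bar u(t)\|^2\le C\big(|z|^{2a}\tau^{-ra}+\tau\big)E\|G\|^2 .
\]
Take $G=1_F\bar\psi$ with $F\in\sF_t$. By Lemma \ref{lem:transport}, on $F$ we have $\la\bar u(t),\phi\ra=E_t\|\bar\psi\|^2$ and $\|\bar u(t)\|^2\le E_t\|\bar\psi\|^2$. Hence $\|\bar u(t)-\phi\|^2\le\cD(\phi)$ on $F$. As $F$ is arbitrary, almost surely
\begin{equation}\label{lower}
\|\phi(\cdot+z)-\phi\|^2\le8\cD(\phi)+C\big(|z|^{2a}\tau^{-ra}+\tau\big)\|\phi\|^2 .
\end{equation}
By separability and continuity, for almost every past this holds for all $\phi$ and $z$ at once. We freeze such a past for the rest of the proof.

\emph{Step 2: an upper bound for $\cD$.} For $\phi\in C_c^\infty$ with $\|\phi\|=1$ and for $\eta>0$, we claim that
\begin{equation}\label{upper}
\cD(\phi)\le\eta+4\,\bP_t\Big(\int_t^S\|\hat Y_s^k\phi\|^2ds\ge\eta\Big).
\end{equation}
Let $\psi_s=U_s^{-1}\phi$, and define $\psi'_s$ in the same way from the same $W$ and an independent copy $B'$ of $B$. Then $1-\cD(\phi)=E_t\la\psi_S,\psi'_S\ra$. When \eqref{forward} is used to compute this product, the terms with $\hat L_0$ and $\hat M_k$ cancel:
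\[
d\la\psi,\psi'\ra=-\la\hat L_k\psi,\hat L_k\psi'\ra\,ds-\la\hat L_k\psi,\psi'\ra\,dB^k-\la\psi,\hat L_k\psi'\ra\,dB'^k .
\]
Stop when $\int\|\hat L_k\psi\|^2ds$ or $\int\|\hat L_k\psi'\|^2ds$ reaches $\eta$. The stopped product has expectation at least $1-\eta$. Since $|\la\psi,\psi'\ra|\le1$ and $\|\hat L_k\psi_s\|=\|\hat Y_s^k\phi\|$, we obtain \eqref{upper}.

\emph{Step 3: finitely many fields dominate most scenarios.} We shall choose $\delta\in(0,1)$, an integer $n\ge N$, $\nu>0$ and an upper bound for $\tau$, in this order, with $\delta^{-2N}n^N\nu<1/2$. Suppose that for some $x_0$ and some unit vector $\xi_0$,
\begin{equation}\label{fail}
\bP_t\big(\Gamma_{t,\tau}(x_0,\xi_0)\ge\nu\tau^r\big)<\nu .
\end{equation}
Write $J=J_{x_0}$, and consider the nonnegative $q\times q$ matrix
\[
\Sigma=\sum_k\int_t^SJY_s^k\otimes JY_s^k\,ds,\qquad E_t\tr\Sigma\le C\tau .
\]
Let $\Sigma_1,\dots,\Sigma_{n+1}$ come from independent copies of $Y$, and let $\Sigma_*$ be their sum. With the inverse taken on the range of $\Sigma_*$, we have $\sum_i\tr(\Sigma_*^{-1}\Sigma_i)\le q$. So at most $2q$ of these traces exceed $1/2$. For each other index, $\Sigma_i\le\frac12\Sigma_*$, that is, $\Sigma_i\le\Sigma_*-\Sigma_i$. By exchangeability,
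\[
\bP_t(\Sigma_{n+1}\not\le\Sigma_1+\dots+\Sigma_n)\le2q/n .
\]
By Markov's inequality and \eqref{fail}, we can therefore fix a realization of the first $n$ copies with the following properties. The matrix $\bar\Sigma=\Sigma_1+\dots+\Sigma_n$ satisfies
\begin{equation}\label{dominate}
\tr\bar\Sigma\le Cn\tau,\qquad\bP_t(\Sigma\not\le\bar\Sigma)\le8q/n,
\end{equation}
and $\Gamma_{t,\tau}(x_0,\xi_0)<\nu\tau^r$ for every choice of $N$ among these $n$ copies. Indeed, the three requirements fail with probabilities at most $1/4$, $1/4$ and $n^N\nu<1/2$.

Write $\bar\Sigma=\sum_{i=1}^qp_i\otimes p_i$ with polynomial fields $p_i$. Let $A_i=\delta^{-1}\chi p_i$, where $\chi$ is a fixed cutoff equal to one on $\cB(x_0,1)$. Then $\|A_i\|_{C^{2N}}\le h:=C\delta^{-1}(n\tau)^{1/2}$, where we take $C\ge1$. For a multilinear form, the sum of squares over all tuples of the $p_i$ depends only on $\bar\Sigma$. It therefore equals the integral of the square over all tuples of fields from the $n$ copies. Each tuple of length at most $N$ uses at most $N$ copies, so
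\[
\sum_{|I|\le N}|\xi_0\cdot A_I(x_0)|^2\le\rho^2:=\delta^{-2N}n^N\nu\tau^r .
\]

\emph{Step 4: contradiction.} Since $1\le r<N+1$, we have $h^{N+1}\le\rho\le h\le h_0$ for small $\tau$. Let $\phi$ be given by Lemma \ref{lem:quasi}. For each $x$, the value $\hat p\phi(x)$ is linear in the polynomial field $p$. Hence, on the event $\{\Sigma\le\bar\Sigma\}$,
\[
\int_t^S\|\widehat{JY_s^k}\,\phi\|^2ds\le\sum_i\|\hat p_i\phi\|^2\le C_1\delta^2,
\]
where $C_1$ depends only on $d$ and $N$. Since $\phi$ is supported in $\cB(x_0,Ch)$ and $\|\phi\|_1\le C/\rho$, Taylor's formula and \eqref{moments} give
\[
E_t\int_t^S\|(\hat Y_s^k-\widehat{JY_s^k})\phi\|^2ds\le C\tau h^{2(K-1)}\rho^{-2}\le C\tau .
\]
Now \eqref{upper} with $\eta=4C_1\delta^2$, together with \eqref{dominate}, gives $\cD(\phi)\le C(\delta^2+n^{-1}+\tau\delta^{-2})$. Inserting this in \eqref{lower} with $z=\rho\xi_0$ yields
\[
2\le C\Big(\delta^2+n^{-1}+(\delta^{-2N}n^N\nu)^a+\tau\delta^{-2}\Big),
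\]
with $C$ independent of $\delta,n,\nu,\tau,t$ and the past. This is false if we take $\delta$ small, then $n$ large, then $\nu$ small, and finally $\tau$ small. So \eqref{fail} cannot occur for these parameters. After decreasing $\nu$, this is $(\cH_r)$.
\end{proof}

\section{Bracket conditions and It\^o processes}\label{sec:brackets}

\begin{proof}[Proof of Theorem \ref{thm:brackets}]
(i) By \eqref{moments}, for small $\tau$ the following event has $\bP_t$-probability at least $1/2$: for all $s\in[t,t+\tau]$, the point $X_s(x)$ stays in the set where the hypothesis holds, and $|DX_s(x)|\le2$. Pull-back commutes with brackets. So on this event, for $|\xi|=1$ and almost every $s$, some bracket of length $n\le N$ satisfies
\[
|\xi\cdot[Y_s^{k_1},\dots,Y_s^{k_n}](x)|\ge\kappa .
\]
We must pass from equal times to independent times. Let $\Sigma$ be the matrix from Section \ref{sec:nec}, taken at the point $x$. For almost every $s$ write $J_xY_s^k=\Sigma^{1/2}y_s^k$ with $y_s^k$ in the range of $\Sigma$. Then $\sum_k\int|y_s^k|^2ds\le q$, so $\sum_k|y_s^k|^2\le2q/\tau$ on a set of times of positive measure.

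Let $\beta_n$ be the $n$-linear form $(y_1,\dots,y_n)\mapsto\xi\cdot[\Sigma^{1/2}y_1,\dots,\Sigma^{1/2}y_n](x)$. Its squared Hilbert--Schmidt norm is the part of $\Gamma_{t,\tau}(x,\xi)$ formed by the brackets of length $n$ from one copy. At a time $s$ as above, $\kappa\le\|\beta_n\|_{HS}(2q/\tau)^{n/2}$ for some $n\le N$. Hence $\Gamma_{t,\tau}(x,\xi)\ge\kappa\tau^N$.

(ii) Put $(\mathsf w^0_s,\dots,\mathsf w_s^{2d_1})=(s,B_s,W_s)$. For an It\^o field $V$, the It\^o--Wentzell formula gives
\begin{equation}\label{pull}
d(X_s^*V)=\sum_{i=0}^{2d_1}X_s^*(\nabla_iV)\,d\mathsf w^i_s .
\end{equation}
Let $I_\alpha(t,s)$ be the iterated It\^o integral over $[t,s]$ associated with the word $\alpha$, with $I_\emptyset=1$. Iterating \eqref{pull} and using \eqref{moments}, we get for $t\le s\le t+\tau$
\begin{equation}\label{taylor}
Y_s^k=\sum_{\|\alpha\|\le N-1}I_\alpha(t,s)V_{k,\alpha}(t)+R_s^k,\qquad E_t|D^nR_s^k(x)|^p\le C_{n,p}\tau^{pN/2}.
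\end{equation}

Assume \eqref{full}. For a real array $a=(a_{k\alpha})$ put
\[
Q(a)=\sum_k\int_0^1\Big|\sum_{\|\alpha\|\le N-1}a_{k\alpha}I_\alpha(0,s)\Big|^2ds .
\]
The processes $I_\alpha$ are linearly independent, by uniqueness of the semimartingale decomposition and induction on the length. Hence $EQ(a)\ge\kappa|a|^2$. Also $EQ(a)^2\le C|a|^4$, so the Paley--Zygmund inequality gives $\bP(Q(a)\ge\kappa|a|^2)\ge\kappa$.

By Brownian scaling, if $R_s^k$ is omitted from \eqref{taylor}, then $\cC_{t,\tau}(x,\xi)$ has under $\bP_t$ the law of $\tau Q(a)$ with $a_{k\alpha}=\tau^{\|\alpha\|/2}\xi\cdot V_{k,\alpha}(t,x)$. By \eqref{full}, $|a|^2\ge\kappa\tau^{N-1}$ for $|\xi|=1$. On the other hand $E_t\int|R_s^k(x)|^2ds\le C\tau^{N+1}$. Thus $\bP_t(\cC_{t,\tau}(x,\xi)\ge\kappa\tau^N)\ge\kappa$ for small $\tau$, which gives $(\cH_N)$.

For the converse, let $\mathfrak g_n$ be the span of $\bW_n$ with constant real coefficients. We claim that
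\begin{equation}\label{filtration}
[\mathfrak g_m,\mathfrak g_n]\subset\mathfrak g_{m+n}\qquad(m+n\le N).
\end{equation}
Apply It\^o's product rule and \eqref{pull} to $X_s^*[V,V']=[X_s^*V,X_s^*V']$. This gives
\begin{align*}
[\nabla_iV,V']&=\nabla_i[V,V']-[V,\nabla_iV']\qquad(i\ge1),\\
[\nabla_0V,V']&=\nabla_0[V,V']-[V,\nabla_0V']-\sum_{i\ge1}[\nabla_iV,\nabla_iV'] .
\end{align*}
The case $m=1$ of \eqref{filtration} holds by definition, and these identities give the general case by induction on $m$.

Now insert \eqref{taylor} in the definition of $\Gamma$. A bracket of the fields $V_{k,\alpha}(t)$ of total weight $w$ contributes to $E_t\Gamma$ at most $C\tau^w$ times the square of its pairing with $\xi$. If $w\le N$, this bracket lies in $\mathfrak g_N$ by \eqref{filtration}. The terms with $w>N$, and those containing a remainder, contribute $O(\tau^{N+1})$. So $(\cH_r)$ gives, for $|\xi|=1$,
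\[
\nu^2\tau^r\le E_t\Gamma_{t,\tau}(x,\xi)\le C\tau\sum_{V\in\bW_N}|\xi\cdot V(t,x)|^2+C\tau^{N+1}.
\]
Since $r<N+1$, a small fixed $\tau\le T-T'$ yields \eqref{full} for $t\le T'$.
\end{proof}

The next example shows that the brackets in $\Gamma$ cannot be dropped.

\begin{exam}\label{ex:cov}
We construct deterministic coefficients for which $(\cH_4)$ holds on $\bR^2$, although \eqref{Hr} with $r=4$ fails for $\cC$, whatever $\nu$. Let $T=1$, $d=2$, $d_1=3$, $\theta=b=c=\gamma=0$ and
\[
L_1=\alpha(t)D_1,\qquad L_2=\beta(t)(1-\cos x_1)D_2,\qquad L_3=\mu(t)D_2 .
\]
For each $n\ge2$ define $\lambda_{n+1}=n^{-2}$, $\lambda_i=\lambda_{i+1}^3$ for $1\le i\le n$, and $\tau_n=n^{-3}\lambda_1^4$. Divide $T_n=[2^{-n},2^{-n}+\tau_n]$ into $n$ equal pieces. On the $i$-th piece set
\[
\alpha=\lambda_i,\qquad\beta^2=n^3\tau_n\lambda_{i+1}^{-4},\qquad\mu^2=(\tau_n/n)^3 .
\]
Outside $\bigcup_nT_n$ set $\alpha=\mu=1$ and $\beta=0$. All three coefficients are bounded by one.

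Every interval $\mathcal I\subset[0,1]$ of length $\tau$ satisfies
\begin{equation}\label{ex-bounds}
\int_{\mathcal I}\alpha^2\ge\kappa\tau^2,\qquad\int_{\mathcal I}\mu^2+\Big(\int_{\mathcal I}\alpha^2\Big)^2\int_{\mathcal I}\beta^2\ge\kappa\tau^4 .
\end{equation}
To see this, note that the gap to the right of $T_n$ is longer than $T_n$. So either a third of $\mathcal I$ lies outside $\bigcup_nT_n$, and \eqref{ex-bounds} is clear, or a third lies in a single $T_n$. We may thus assume $\mathcal I\subset T_n$. The first bound follows from $\lambda_1^2\ge\tau_n$. If $\tau\le3\tau_n/n$, then $\int_{\mathcal I}\mu^2\ge\tau^4/27$. Otherwise $\mathcal I$ contains two consecutive pieces, and the product term is at least $\tau_n^4$.

Let $X_s^1=x_1+\int_t^s\alpha\,dB^1$ and $m_s=\int_t^s\beta\sin X^1\,dB^2$. Then
\[
Y_s^1=\alpha(s)(D_1-m_sD_2),\qquad Y_s^2=\beta(s)(1-\cos X_s^1)D_2,\qquad Y_s^3=\mu(s)D_2,
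\]
and therefore
\[
[Y_{s'}^1,Y_s^2]=\alpha(s')\beta(s)\sin X_s^1\,D_2,\qquad[Y^1_{s''},Y_{s'}^1,Y_s^2]=\alpha(s'')\alpha(s')\beta(s)\cos X_s^1\,D_2 .
\]
Let $|\xi|=1$. If $|\xi_2|\ge1/2$, these two brackets, the field $Y^3$ and \eqref{ex-bounds} give $\Gamma\ge\kappa\tau^4$. If $|\xi_2|<1/2$, then $Y^1$ gives $\Gamma\ge\kappa\tau^2$ on the event $\{\sup_s|m_s|\le1\}$, which has probability at least $1/2$ for small $\tau$. So $(\cH_4)$ holds.

Now take $[t,t+\tau]=T_n$, $x=0$ and $\xi=(0,1)$. On the $i$-th piece, $E|X_s^1|^2\le\tau_n\lambda_i^2$ and $\beta^2\lambda_i^2=n^3\tau_n\lambda_{i+1}^2\le\tau_n/n$. Hence
\[
E\,\cC_{t,\tau}(x,\xi)=\int_{T_n}\Big(\mu^2+\beta^2E(1-\cos X_s^1)^2+\alpha^2Em_s^2\Big)ds\le3\tau_n^4/n .
\]
Thus $\bP(\cC_{t,\tau}(x,\xi)\ge\nu\tau_n^4)\to0$ as $n\to\infty$, for every $\nu>0$.
\end{exam}

We end with the consequence for the It\^o process \eqref{SDE}.

\begin{cor}
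Let $c=\gamma=0$, and let $(\cH_r)$ hold on $\bR^d$. For $t<S$ and $x\in\bR^d$, the conditional law of $X_S^{t,x}$ given $\sF_S$ has a density in $\bigcap_nL^2(\Omega;H^n)$. In particular this density is almost surely smooth.
\end{cor}

\begin{proof}
Let $G$ be smooth and $f=g=0$. The It\^o--Wentzell formula shows that $u(s,X_s^{t,x})$ is a martingale, so $u(t,x)=E_tG(X_S^{t,x})$. By Theorem \ref{thm:main}(d) and the embedding $H^d\subset C_b$, for each $n\ge0$,
\[
|E\,G(X_S^{t,x})|\le C(S-t)^{-r(n+d)/2}\big(E\|G\|_{-n}^2\big)^{1/2}.
\]
By duality there is $p\in L^2(\Omega,\sF_S;H^n)$ with $E\,G(X_S^{t,x})=E\la G,p\ra$. Taking $G=1_F\phi$ with $F\in\sF_S$ and $\phi\in C_c^\infty$ identifies $p$ as the conditional density.
\end{proof}

\end{document}
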